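\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Makai inequality in higher dimensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp upper bound for the torsional rigidity of a bounded, open, convex set $\Omega\subset\mathbb R^n$ in terms of its measure and perimeter, recently obtained by Amato, Gavitone and Sannipoli and by Pisante and Prinari. The inequality follows from one pointwise identity and one application of the classical Brunn--Minkowski inequality. Its sharpness follows from an explicit test function.
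\end{abstract}

\section{Introduction}

For $n\ge2$, let $\mathcal K_n$ be the family of bounded, convex, open sets $\Omega\ne\emptyset$ in $\mathbb R^n$. This note concerns the supremum over $\mathcal K_n$ of the dilation invariant quantity
\[
\mathcal F(\Omega)=\frac{T(\Omega)P(\Omega)^2}{|\Omega|^3},
\]
where $|\Omega|$ is the volume, $P(\Omega)=\mathcal H^{n-1}(\partial\Omega)$ is the perimeter, and
\begin{equation}\label{eq:T}
T(\Omega)=\max_{\varphi\in H^1_0(\Omega)\setminus\{0\}}
\frac{\left(\int_\Omega\varphi\,dx\right)^2}{\int_\Omega|\nabla\varphi|^2\,dx}
\end{equation}
is the torsional rigidity.

In the plane one has $\frac13\le\mathcal F\le\frac23$, and neither constant can be improved. The lower bound is due to P\'olya \cite{Polya} and holds in every dimension \cite{DG}. The upper bound is due to Makai \cite{Makai}. Its $n$-dimensional form was conjectured by Briani, Buttazzo and Prinari \cite{BBP}, who also identified flattening cones as the extremal shapes. The conjecture was settled independently by Amato, Gavitone and Sannipoli \cite[Theorem 1.1]{AGS} and by Pisante and Prinari \cite{PP}, the latter within a result for general Poincar\'e--Sobolev constants.

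\begin{theorem}\label{thm:main}
For every $n\ge2$ and every $\Omega\in\mathcal K_n$,
\[
\mathcal F(\Omega)\le\frac{2n^2}{(n+1)(n+2)}.
\]
The constant is optimal: it is the limit of $\mathcal F$ along a sequence of flattening cones.
\end{theorem}

Let $d$ be the distance from $\partial\Omega$ and let $\Omega_t=\{x\in\Omega: d(x)>t\}$. Both known proofs, and ours as well, follow Makai in passing through the chain
\begin{equation}\label{eq:chain}
T(\Omega)\le\int_\Omega d^2\,dx\le\frac{2n^2}{(n+1)(n+2)}\,\frac{|\Omega|^3}{P(\Omega)^2}.
\end{equation}
We simplify the proof of each of the two inequalities.

The first one is known in all dimensions \cite{Crasta,PZ}. In \cite{AGS}, and in the paper \cite{PZ} on which \cite{PP} relies, it is proved as follows. The set is approximated by polytopes, each polytope is cut into cells lying over its facets, a one-dimensional inequality is applied on each normal segment, and the pieces are reassembled by H\"older's inequality. We replace this construction by the pointwise identity \eqref{eq:identity}, which is integrated directly on $\Omega$. To our knowledge this identity is new. It adapts a familiar proof of Hardy's inequality, as explained in Remark \ref{rem:origin}.

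For the second inequality, both \cite{AGS} and \cite{PP} start from the concavity of $P(\Omega_t)^{1/(n-1)}$, which rests on the Brunn--Minkowski theorem for surface area. They compare this function with an implicitly defined affine one by a sign-change argument. Then \cite{AGS} studies a polynomial of degree $2n$ through its first three derivatives, while \cite{PP} combines a simpler polynomial inequality with Borell's reverse H\"older inequality. We work with the volume of $\Omega_t$ instead. It satisfies an explicit bound (Proposition \ref{prop:volume}), which only has to be integrated. We claim no novelty for that bound: it is a consequence of Minkowski's first inequality \cite[Section 7.2]{Schneider}, and our proof imitates the textbook derivation of the latter. It says that the concave function $|\Omega_t|^{1/n}$ lies below its tangent line at $t=0$. Tangent lines of this function were recently used by Perelmuter \cite{Perelmuter} to bound $T(\Omega)$ from \emph{below} in terms of $\int_\Omega d^2\,dx$.

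The same computation gives a remainder term. Let $R_\Omega=\max d$ be the inradius and, as in \cite{AGS}, let $\gamma(\Omega)=n-P(\Omega)R_\Omega/|\Omega|$.

\begin{corollary}\label{cor:gamma}
For every $\Omega\in\mathcal K_n$ one has $\gamma(\Omega)\ge0$ and
\[
\mathcal F(\Omega)\le\frac{2n^2}{(n+1)(n+2)}\left[1-\left(\frac{\gamma(\Omega)}{n}\right)^{n+1}\right].
\]
In particular, $\gamma\to0$ along every maximizing sequence.
\end{corollary}

A finer estimate, with exponent $n$, is given in \cite[Theorem 1.3]{AGS}, where maximizing sequences are also shown to be thinning. We do not reprove these two results.

\medskip
\noindent\textbf{Plan of the paper:} Section \ref{sec2} lists the classical facts we need and establishes the two estimates behind \eqref{eq:chain}. Theorem \ref{thm:main} is proved in Section \ref{sec3}, and Corollary \ref{cor:gamma} in Section \ref{sec4}.

\section{Notation and preliminary results}\label{sec2}

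\subsection{Notation and basic facts}

We write $B$ for the open unit ball of $\mathbb R^n$ and $\omega_{n-1}$ for the volume of the unit ball of $\mathbb R^{n-1}$. Two classical results on convex sets will be used. The first is the Brunn--Minkowski inequality \cite[Theorem 7.1.1]{Schneider},
\begin{equation}\label{eq:BM}
|E+F|^{1/n}\ge|E|^{1/n}+|F|^{1/n},\qquad E,F\in\mathcal K_n.
\end{equation}
The second is the first-order part of Steiner's formula \cite[Section 4.2]{Schneider},
\begin{equation}\label{eq:steiner}
|\Omega+rB|=|\Omega|+rP(\Omega)+o(r)\qquad\text{as }r\to0^+,\quad\Omega\in\mathcal K_n.
\end{equation}

For $\varphi\ne0$, the quotient in \eqref{eq:T} is the maximum of $\int_\Omega(2u-|\nabla u|^2)\,dx$ over the real multiples $u$ of $\varphi$. Hence, by density,
\begin{equation}\label{eq:energy}
T(\Omega)=\sup_{u\in C_c^\infty(\Omega)}\int_\Omega\left(2u-|\nabla u|^2\right)dx.
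\end{equation}

\subsection{The distance function and the inner parallel sets}

Fix $\Omega\in\mathcal K_n$. The function $d$ is Lipschitz, and $|\nabla d|=1$ a.e.\ in $\Omega$. It is also superharmonic, in the sense that
\begin{equation}\label{eq:super}
\int_\Omega\nabla d\cdot\nabla\psi\,dx\ge0
\qquad\text{for every Lipschitz }\psi\ge0\text{ on }\overline\Omega\text{ vanishing on }\partial\Omega.
\end{equation}
We recall the reason. In $\Omega$ we have $d(x)=\min_{|\nu|=1}\,(h_\Omega(\nu)-x\cdot\nu)$, where $h_\Omega(\nu)=\sup_{y\in\Omega}y\cdot\nu$, and this formula defines a concave function on all of $\mathbb R^n$. Its mollifications $d_k$ are smooth and concave, so
$\int_\Omega\nabla d_k\cdot\nabla\psi\,dx=-\int_\Omega\psi\,\Delta d_k\,dx\ge0$.
Since $\nabla d_k\to\nabla d$ in $L^1(\Omega)$, \eqref{eq:super} follows.

The first estimate concerns the volume of the inner parallel sets.

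\begin{proposition}\label{prop:volume}
Let $\rho=n|\Omega|/P(\Omega)$. If $t>0$ and $\Omega_t\ne\emptyset$, then $t<\rho$ and
\[
|\Omega_t|\le|\Omega|\left(1-\frac t\rho\right)^n.
\]
\end{proposition}

\begin{proof}
The set $\Omega_t$ belongs to $\mathcal K_n$, and $\Omega_t+tB\subset\Omega$. So, for every $s>0$, convexity gives
\[
(\Omega+stB)+s\Omega_t\subset\Omega+s\Omega=(1+s)\Omega .
\]
By \eqref{eq:BM},
\[
|\Omega+stB|^{1/n}+s|\Omega_t|^{1/n}\le(1+s)|\Omega|^{1/n}.
\]
By \eqref{eq:steiner}, the first term equals $|\Omega|^{1/n}(1+st/\rho)+o(s)$. Comparing the terms of order $s$, we get $0<|\Omega_t|^{1/n}\le|\Omega|^{1/n}(1-t/\rho)$.
\end{proof}

The second estimate is the first inequality in \eqref{eq:chain}.

\begin{proposition}\label{prop:torsion}
One has $\displaystyle T(\Omega)\le\int_\Omega d^2\,dx$.
\end{proposition}

\begin{proof}
Given $u\in C_c^\infty(\Omega)$, set
\[
q=\frac ud-\frac d2 ,
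\]
which is Lipschitz on $\overline\Omega$ because $u$ has compact support. Differentiating $dq=u-d^2/2$ gives $d\,\nabla q=\nabla u-(q+d)\nabla d$. Since $|\nabla d|=1$, we obtain, a.e.\ in $\Omega$,
\[
\nabla d\cdot\nabla(dq^2)=q^2+2q\,(\nabla u\cdot\nabla d-q-d)
=\left(2q\,\nabla u\cdot\nabla d-q^2\right)-\left(2u-d^2\right).
\]
Completing the square, this reads
\begin{equation}\label{eq:identity}
d^2-\left(2u-|\nabla u|^2\right)=|\nabla u-q\nabla d|^2+\nabla d\cdot\nabla(dq^2).
\end{equation}
The right-hand side has a non-negative integral, by \eqref{eq:super} with $\psi=dq^2$. The claim now follows from \eqref{eq:energy}.
\end{proof}

\begin{remark}\label{rem:origin}
The choice of $q$ comes from the classical method of fields of extremals. On a normal segment of length $\ell$, the optimal profile in Makai's argument is $u=\ell t-t^2/2$. Its slope $\ell-t$ equals $u/t-t/2$, an expression in which $\ell$ does not appear. This is why the normal segments never have to be constructed. Note also that $dq^2=v^2/d$ with $v=u-d^2/2$. Testing $-\Delta d\ge0$ against $v^2/d$ is the standard way to prove Hardy's inequality for $v$; see for instance \cite{BFT}.
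\end{remark}

\section{Proof of the Makai inequality}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:torsion}, the layer cake formula and Proposition \ref{prop:volume},
\begin{equation}\label{eq:final}
T(\Omega)\le\int_\Omega d^2\,dx=\int_0^{R_\Omega}2t\,|\Omega_t|\,dt
\le2|\Omega|\int_0^\rho t\left(1-\frac t\rho\right)^ndt=\frac{2|\Omega|\rho^2}{(n+1)(n+2)}.
\end{equation}
Since $\rho=n|\Omega|/P(\Omega)$, this is the required inequality.

For the sharpness we take the cones of \cite{BBP},
\[
C_\varepsilon=\{(x,y)\in\mathbb R^{n-1}\times\mathbb R:\ 0<y<h(x)\},\qquad h(x)=\varepsilon(1-|x|),\quad\varepsilon>0,
\]
and the usual thin-domain profile $\varphi=y\,(h(x)-y)$. This function is Lipschitz on $\overline{C_\varepsilon}$ and vanishes on $\partial C_\varepsilon$, so it belongs to $H^1_0(C_\varepsilon)$. Moreover $|\nabla\varphi|^2=\varepsilon^2y^2+(h-2y)^2$ a.e. Integrating first in $y$, we find
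\[
\int_{C_\varepsilon}\varphi=\frac I6,\qquad
\int_{C_\varepsilon}|\nabla\varphi|^2=\frac{(1+\varepsilon^2)I}3,\qquad\text{where }\
I=\int_{\{|x|<1\}}h^3\,dx=\frac{6\,\omega_{n-1}\,\varepsilon^3}{n(n+1)(n+2)}.
\]
Thus $T(C_\varepsilon)\ge I/(12(1+\varepsilon^2))$ by \eqref{eq:T}. Since $|C_\varepsilon|=\omega_{n-1}\varepsilon/n$ and $P(C_\varepsilon)\ge2\omega_{n-1}$, we conclude that
\[
\mathcal F(C_\varepsilon)\ge\frac1{1+\varepsilon^2}\cdot\frac{2n^2}{(n+1)(n+2)}.
\]
Together with the upper bound, this shows that $\mathcal F(C_\varepsilon)\to\frac{2n^2}{(n+1)(n+2)}$ as $\varepsilon\to0$.
\end{proof}

\section{On the optimizing sequences}\label{sec4}

In \eqref{eq:final} the range of integration was enlarged from $(0,R_\Omega)$ to $(0,\rho)$. Keeping track of this loss gives the remainder term.

\begin{proof}[Proof of Corollary \ref{cor:gamma}]
Proposition \ref{prop:volume} implies $R_\Omega\le\rho$, so $\delta:=\gamma(\Omega)/n=1-R_\Omega/\rho$ lies in $[0,1)$. The upper bound in \eqref{eq:final} can be lowered by
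\[
2|\Omega|\int_{R_\Omega}^\rho t\left(1-\frac t\rho\right)^ndt
=2|\Omega|\rho^2\left(\frac{\delta^{n+1}}{n+1}-\frac{\delta^{n+2}}{n+2}\right)
\ge\frac{2|\Omega|\rho^2}{(n+1)(n+2)}\,\delta^{n+1},
\]
which is the claim.
\end{proof}

\end{document}
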